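\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LK}{\mathsf{LK}}
\newcommand{\LDS}{\mathsf{LDS}}
\newcommand{\CC}{\mathsf{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
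\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Integrating Laplace dual symbols]{Every Laplace dual symbol generates Markov processes in Laplace duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foucart and Vidmar showed that certain Laplace dual symbols, of a prescribed form and subject to growth and boundary conditions, give rise to positive Markov processes in Laplace duality. We prove that all Laplace dual symbols do. Each one determines two Feller processes on $[0,\infty]$ which, stopped at the appropriate boundary points, are in duality under every one of the four conventions for $0\cdot\infty$ and $\infty\cdot0$. No other solutions of the corresponding martingale problems are in duality. The martingale problem stopped at the boundary is always well-posed, and we give a necessary and sufficient condition for well-posedness without stopping. We also compute exactly by how much two arbitrary solutions fail to be dual, and answer in the negative a question of Foucart and Vidmar on the form of Laplace dual symbols.
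\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and aims}
Duality allows one to read the law of a Markov process off the law of another; see Ethier and Kurtz \cite[Section 4.4]{EK} and the survey of Jansen and Kurt \cite{JK}. For branching populations the relevant form is Laplace duality. Two $[0,\infty]$-valued Markov processes $X$ and $Y$ are so related when
\begin{equation}\label{eq:LD}
\EE_x[e^{-X_ty}]=\EE^y[e^{-xY_t}].
\end{equation}
Differentiation at $t=0$ produces the \emph{symbol}
\begin{equation}\label{eq:symbol}
\psi(x,y):=e^{xy}\lim_{t\downarrow0}\frac{\EE_x[e^{-X_ty}]-e^{-xy}}{t},\qquad x,y\in(0,\infty).
\end{equation}
When it exists, this function has L\'evy--Khintchine form in $y$, describing the motion of $X$ at $x$, and also in $x$, describing the motion of $Y$ at $y$. We call any function with these two properties a \emph{dual symbol}. The problem is to recover \eqref{eq:LD} from $\psi$.

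The general theory is due to Foucart and Vidmar \cite{FV}. They show that $X$ has a dual if and only if it is completely monotone and has certain properties at $0$ and $\infty$, which depend on the convention used for $e^{-0\cdot\infty}$ and $e^{-\infty\cdot0}$ \cite[Theorem 3.13]{FV}. That criterion presupposes knowledge of the semigroup. Their construction from the symbol \cite[Theorem 5.7]{FV} treats one of the four conventions and assumes that
\begin{enumerate}[(H1)]
\item $\psi$ lies in an explicit cone $\LDS$ (recalled in Section~\ref{sec:examples});
\item $\psi(0,\cdot)\equiv0\equiv\psi(\cdot,0)$;
\item $\sup_{x,y}\psi_-(x,y)e^{-xy}<\infty$;
\item there are no jumps to $0$.
\end{enumerate}
These hypotheses rule out explosion, killing and immigration. Several further families are handled one at a time in \cite[Example 5.4 and Section 6]{FV} and in \cite{FVcoll}.

The hard case is the one in which $X$ reaches $\infty$ and $Y$ reaches $0$, or conversely. It was studied for logistic branching processes by Foucart \cite{F19,F26}. More recently Foucart and Rebotier \cite{FR} treated the symbols $x\Psi(y)+y\hat\Psi(x)$. Using stochastic equations and comparison principles, they build Feller extensions dual to the minimal process, under conditions on the mechanisms; their extension at zero, for instance, requires $\Psi$ to have no diffusive part. In an abstract setting, Depperschmidt, Greven and Pfaffelhuber \cite{DGP} give conditions under which a dual process, once available, yields existence for the original martingale problem.

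We have three aims.
\begin{enumerate}[(i)]
\item\label{aim1} To pass from $\psi$ to \eqref{eq:LD} for every dual symbol and every convention.
\item\label{aim2} To determine exactly when the associated martingale problems are well-posed.
\item\label{aim3} To decide whether $\LDS$ contains all dual symbols \cite[Question 4.20]{FV}.
\end{enumerate}

\subsection{Main results and plan of the article}
Write $X^B$ for $X$ stopped on reaching $B\subset\{0,\infty\}$. Our main result is Theorem~\ref{thm:main}, which settles \ref{aim1}.
\begin{quote}
\emph{Every dual symbol determines two Feller processes $X$, $Y$ on $[0,\infty]$ such that each of the pairs
\[
(X^{\{\infty\}},Y^{\{\infty\}}),\quad (X^{\{0\}},Y^{\{0\}}),\quad (X^{\{0,\infty\}},Y),\quad (X,Y^{\{0,\infty\}})
\]
satisfies \eqref{eq:LD} on $[0,\infty]^2$, one pair for each convention. Each is the only pair in duality among the solutions of the correspondingly stopped martingale problems.}
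\end{quote}
It follows that a function is the symbol of a completely monotone process if and only if it is a dual symbol (Corollary~\ref{cor:cm}). This is the infinitesimal counterpart of \cite[Theorem 3.13]{FV}. The minimal processes $X^{\{0,\infty\}}$ and $Y^{\{0,\infty\}}$ are always unique in law. They are dual in the sense of \cite[Theorem 5.7]{FV} precisely when neither explodes (Corollary~\ref{cor:minimal}).

Theorem~\ref{thm:wp} settles \ref{aim2}. In words, uniqueness fails for $X$ at $0$ exactly when $Y$ can reach $\infty$ continuously and, started from $\infty$, has an integrable rate of jumping to $\infty$. The same holds with $0$ and $\infty$ exchanged. As for \ref{aim3}, the function $-xy/(x+y)$ is a dual symbol outside $\LDS$. Its process is not stochastically monotone, so comparison principles are not available in our generality.

The proof has three parts. After the preliminaries of Section~\ref{sec:prelim}, we show in Section~\ref{sec:symbols} that the two L\'evy--Khintchine structures together impose growth bounds on $\psi$. In Subsection~\ref{sec:defect} we find that the failure of \eqref{eq:LD} is a sum of products of boundary quantities, such as the time $X$ spends at $0$ multiplied by the probability that $Y$ reaches $\infty$ continuously. In Subsection~\ref{sec:construction} we construct solutions for which these products vanish, by restarting the process whenever it nears the boundary. The growth bounds show that the restarts leave no trace in the limit. Section~\ref{sec:main} contains the main theorems and Section~\ref{sec:examples} the examples. Two routine lemmas are proved in the appendices.

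Several ideas are borrowed. That duality exchanges absorption and reflection is classical; see Siegmund \cite{Si} and Cox and R\"osler \cite{CR}. Proposition~\ref{prop:defect} develops, in resolvent form, the stopping arguments of \cite[Section 4.4]{EK} and \cite[Section 5]{FV}. Lyapunov functions are built from the dual process in \cite{FVcoll,FV,FR}. The test function \eqref{eq:YW} is in the spirit of Yamada and Watanabe \cite{YW}.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notation and conventions}
Let $E:=[0,\infty]$, $\partial:=\{0,\infty\}$, $0^*:=\infty$ and $\infty^*:=0$. Positive and negative parts are written $f_\pm$. For $u\in E$ define $\ee_u\in\CC(E)$ by
\[
\ee_u(v):=e^{-uv}\ \text{ if }u\in(0,\infty),\qquad \ee_0:\equiv1,\qquad \ee_\infty:\equiv0.
\]
Then $\ee_u(v)=\ee_v(u)$ on $S:=E^2\setminus\{(0,\infty),(\infty,0)\}$. The linear span $\DD$ of $\{\ee_u:u\in[0,\infty)\}$ is a dense subalgebra of $\CC(E)$.

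For $B\subset\partial$ put $B^\dagger:=\{b^*:b\in\partial\setminus B\}$ and
\[
H_B(x,y):=\begin{cases}\ee_x(y),&x\in B,\\ \ee_y(x),&x\in E\setminus B.\end{cases}
\]
One checks that $B^{\dagger\dagger}=B$ and $H_B(x,y)=H_{B^\dagger}(y,x)$. The four functions $H_B$ are the four readings of $e^{-xy}$ on $E^2$ in \cite[Definition 3.10]{FV}; see Table~\ref{table}.

\begin{table}[htb]
\begin{tabular}{ccccc}
$B$&$B^\dagger$&$H_B(0,\infty)$&$H_B(\infty,0)$&convention in \cite{FV}\\\hline
$\{\infty\}$&$\{\infty\}$&$0$&$0$&$(0^+\cdot\infty,\infty\cdot0^+)$\\
$\{0\}$&$\{0\}$&$1$&$1$&$(0\cdot\infty^-,\infty^-\cdot0)$\\
$\partial$&$\emptyset$&$1$&$0$&$(0\cdot\infty^-,\infty\cdot0^+)$\\
$\emptyset$&$\partial$&$0$&$1$&$(0^+\cdot\infty,\infty^-\cdot0)$
\end{tabular}
\medskip
\caption{Stopping sets and conventions.}\label{table}
\end{table}

An $E$-valued Markov process is \emph{completely monotone} if its semigroup preserves the class of nonincreasing maps $E\to[0,\infty)$ that are completely monotone on $(0,\infty)$.

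\subsection{L\'evy--Khintchine forms}
For $x\in(0,\infty)$ let $\LK_x$ consist of the functions
\[
\kappa(y)=\int\big(e^{-uy}-1+uy\one_{[-1,1]}(u)\big)\nu(\dd u)+ay^2-\beta y-c,\qquad y\in(0,\infty),
\]
where $a,c\ge0$, $\beta\in\mathbb R$, and $\nu$ is a measure on $[-x,\infty)\setminus\{0\}$ with $\int(1\wedge u^2)\nu(\dd u)<\infty$. The following facts are proved in Appendix~\ref{app:LK}.

\begin{lemma}\label{lem:LK}
Let $\kappa\in\LK_x$ and $M:=\kappa_+(3/x)+\kappa_-(1/x)$.
\begin{enumerate}[(i)]
\item\label{LK1} $\kappa$ is smooth and convex, $\kappa(0+)=-c\le0$, and $e^{-xy}\kappa(y)\to\nu(\{-x\})$ as $y\to\infty$.
\item\label{LK2} The function $y\mapsto e^{-xy}\frac{\dd}{\dd y}\frac{\kappa(y)}y$ is nonnegative and nonincreasing.
\item\label{LK3} $e^{-xy}\kappa(y)\le6M$ for all $y$, and
\[
e^{-xy'}\kappa(y')\le e^{-xy}\kappa(y)+12M(1+xy)e^{-xy},\qquad y'\ge y\ge2/x.
\]
\end{enumerate}
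\end{lemma}

\subsection{Results from the literature}
\begin{known}[{\cite[Propositions 2.3 and 2.5, Corollary 3.11, Theorem 4.2]{FV}}]\label{thm:FV}\leavevmode
\begin{enumerate}[(i)]
\item\label{FV1} Each $\kappa\in\LK_x$ determines $(\nu,a,\beta,c)$, and $\LK_x$ is closed under finite pointwise limits of sequences.
\item\label{FV2} A Markov process that has a Laplace dual, under any convention, is completely monotone.
\item\label{FV3} If the pointwise generator $\mathcal A$ of an $E$-valued Markov process is defined on all $\ee_y$, $y\in(0,\infty)$, then $y\mapsto-\mathcal A\ee_y(0)$ is a Bernstein function and $y\mapsto\mathcal A\ee_y(\infty)$ is completely monotone.
\end{enumerate}
\end{known}

\begin{known}[{\cite[Theorem 4.5.4]{EK}}]\label{thm:EK}
Let $\mathcal A:\DD\to\CC(E)$ be linear, with $\mathcal A1=0$ and $\mathcal Af(x)\le0$ whenever $f$ attains its maximum at $x$. Then the martingale problem for $\mathcal A$ has a c\`adl\`ag solution from every starting point.
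\end{known}

\section{Laplace duality: symbols}\label{sec:symbols}
\begin{definition}
A \emph{dual symbol} is a map $\psi:(0,\infty)^2\to\mathbb R$ such that $\psi(x,\cdot)\in\LK_x$ and $\psi(\cdot,y)\in\LK_y$ for all $x,y\in(0,\infty)$.
\end{definition}

Every Laplace dual symbol in the sense of \cite{FV} restricts to a dual symbol. We prescribe no boundary values, since these will be obtained as limits. From now on $\psi$ is an arbitrary dual symbol and
\[
\phi(x,y):=\psi(x,y)e^{-xy}.
\]
Exchanging the variables gives another dual symbol, so every statement below has a mirror image.

\begin{proposition}\label{prop:bounds}\leavevmode
\begin{enumerate}[(i)]
\item\label{B1} $\phi$ extends to a Borel function on $S$ that is bounded on compact subsets of $S$ and satisfies
\[
\phi(x,b)=\lim_{(0,\infty)\ni y\to b}\phi(x,y),\qquad\phi(b,x)=\lim_{(0,\infty)\ni y\to b}\phi(y,x)
\]
for all $b\in\partial$ and $x\in E\setminus\{b^*\}$.
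\item\label{B2} There is $C_0<\infty$ such that $\psi(x,y)\ge-C_0(1\vee x)(1\vee y)$ on $(0,\infty)^2$.
\item\label{B3} $\displaystyle C_1:=\sup_{x\in(0,\infty)}\int_3^\infty\phi_+(x,y)\frac{\dd y}{y^2\log y}<\infty$.
\end{enumerate}
\end{proposition}

Part \ref{B3} is the key estimate. A reflection term at $0$ would act on $\ee_y$ as a multiple of $y$, and $\int_3^\infty y\,\frac{\dd y}{y^2\log y}=\infty$. Thus \ref{B3} will allow us to exclude such a term.

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
The letter $C$ denotes finite constants depending only on $\psi$.

\emph{Step 1: bounded squares.} By Lemma~\ref{lem:LK}\ref{LK2}, $\psi(x,y)/(xy)$ is nondecreasing in each variable. Hence $\psi\le\psi_+(a,a)$ on $(0,a]^2$. For $x\le a$ convexity gives
\[
\psi(x,y)\ge\psi(a,y)-(a-x)\big(\psi(a+1,y)-\psi(a,y)\big),
\]
and the right-hand side is bounded on $(0,a]^2$ by Lemma~\ref{lem:LK}\ref{LK1}. So $\psi$ is bounded on $(0,a]^2$ for each $a<\infty$. Since $\psi(x,y)\ge(1\vee x)(1\vee y)\psi(1\wedge x,1\wedge y)$, we get \ref{B2}.

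\emph{Step 2: hyperbolas.} Put $M(x):=\psi_+(x,3/x)+\psi_-(x,1/x)$. We claim that
\begin{equation}\label{eq:M}
M(x)\le Cs\log(es),\qquad\text{where }s:=x\vee x^{-1}.
\end{equation}
Define
\[
F(x,y):=\frac{\psi(x,y)}y,\quad D(x,y):=F(x,2y)-F(x,y),\quad W(x,y):=F(x,2y)-2F(\tfrac x2,y).
\]
As $F(\cdot,y)$ is convex and $F(0+,y)\le0$,
\begin{equation}\label{eq:convex}
2F(\tfrac x2,y)\le F(x,y)\qquad\text{and}\qquad3F(x,y)\le2F(\tfrac x2,y)+F(2x,y).
\end{equation}
In particular $W\ge D\ge0$. Lemma~\ref{lem:LK}\ref{LK2} yields
\[
D(x,y)=2\int_{y/2}^y\partial_2F(x,2v)\,\dd v\le2e^{xy}D(x,\tfrac y2).
\]
Combining this with the second inequality of \eqref{eq:convex}, we find
\begin{align*}
W(x,y)-W(2x,\tfrac y2)&\le F(x,2y)-3F(x,y)+2F(x,\tfrac y2)\\
&=D(x,y)-2D(x,\tfrac y2)\le(1-e^{-xy})W(x,y).
\end{align*}
That is, $W(x,y)\le e^{xy}W(2x,\frac y2)$. Moreover $F(x,y)\le\frac12F(2x,y)=\frac12(F+D)(2x,\frac y2)$. So $G:=F\vee W\ge0$ satisfies
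\begin{equation}\label{eq:G}
G(x,y)\le e^{xy}G(2x,\tfrac y2).
\end{equation}

Let $x\le\frac14$, $L:=\log_2(1/x)$ and $r:=1/(xL)\in[2,\frac1{2x}]$. Apply \eqref{eq:G} $k:=\lfloor\log_2r\rfloor\le L$ times, starting from $(x,r)$. The product of the two arguments stays equal to $1/L$, so by Step 1
\[
G(x,r)\le e^{k/L}G(2^kx,2^{-k}r)\le e\sup_{(0,1]\times[1,2]}G\le C.
\]
Thus $D(x,r)\le C$ and $F(x,2r)\le C$. For $v\in[2r,3/x]$, Lemma~\ref{lem:LK}\ref{LK2} gives
\[
\partial_2F(x,v)\le e^3\min_{[r,2r]}\partial_2F(x,\cdot)\le e^3D(x,r)/r\le CxL.
\]
Integration yields $F(x,3/x)\le CL$, which is the bound \eqref{eq:M} for $\psi_+(x,3/x)$ when $x\le\frac14$. Its mirror image covers $x\ge12$, and Step 1 covers $[\frac14,12]$. The term $\psi_-(x,1/x)$ is bounded by \ref{B2}. This proves \eqref{eq:M}.

\emph{Step 3: proof of \ref{B1}.} By Lemma~\ref{lem:LK}\ref{LK3} we have $\phi(x,\cdot)\le6M(x)$ and
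\begin{equation}\label{eq:almost}
\phi(x,y')\le\phi(x,y)+12M(x)(1+xy)e^{-xy},\qquad y'\ge y\ge2/x.
\end{equation}
For fixed $y$ the last term tends to $0$ as $x\to\infty$, by \eqref{eq:M}. Let $\delta\in(0,1)$. The function $\phi(\cdot,\delta)$ is bounded, by Lemma~\ref{lem:LK}\ref{LK1}. Using \eqref{eq:almost} with $y=\delta$ when $x\ge2/\delta$, and $\phi(x,\cdot)\le6M(x)$ when $\delta\le x\le2/\delta$, we see that $\phi$ is bounded above on $[\delta,\infty)^2$. It is bounded below there by \ref{B2}.

Lemma~\ref{lem:LK}\ref{LK1} defines $\phi$, as a limit, on the four open edges of $E^2$. At the corners $(b,b)$ we claim that
\begin{equation}\label{eq:corner}
\limsup_{x\to b}\phi(x,b)\le\liminf_{y\to b}\phi(b,y).
\end{equation}
For $b=\infty$, let $y'\to\infty$ and then $x\to\infty$ in \eqref{eq:almost}. For $b=0$, let $y\to0$ and then $x\to0$ in the inequality $\psi(x,y)\le(1-x)\psi(0+,y)+x\psi(1,y)$, valid for $x\le1$. By \eqref{eq:corner} and its mirror image, the two limits exist and agree; their value defines $\phi(b,b)$. The extension is Borel because $\phi$ is separately continuous on $(0,\infty)^2$. Every compact subset of $S$ lies in some $[0,1/\delta]^2\cup[\delta,\infty]^2$, so \ref{B1} follows.

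\emph{Step 4: proof of \ref{B3}.} For $x\ge1$ use the boundedness of $\phi$ on $[1,\infty)^2$. Let $x<1$. If $3\le y\le3/x$, then
\[
\phi_+(x,y)\le\tfrac{xy}3\,\psi_+(3/y,y)\le Cxy^2\log y.
\]
If $y>3/x$, then $\phi_+(x,y)\le6M(x)\le Cx^{-1}\log y$. The integral is therefore at most $\int_0^{3/x}Cx\,\dd y+\int_{3/x}^\infty Cx^{-1}y^{-2}\dd y$, which does not depend on $x$.
\end{proof}

\begin{definition}
The linear operators $\XX,\YY:\DD\to\CC(E)$ are given by $\XX1=\YY1=0$ and
\[
\XX\ee_y:=\phi(\cdot,y),\qquad\YY\ee_x:=\phi(x,\cdot),\qquad x,y\in(0,\infty).
\]
\end{definition}

If $x\in(0,\infty)$ and $\psi(x,\cdot)$ has the quadruplet $(\nu_x,a_x,\beta_x,c_x)$, then
\begin{equation}\label{eq:courrege}
\begin{split}
\XX f(x)={}&\int\big(f(x+u)-f(x)-uf'(x)\one_{[-1,1]}(u)\big)\nu_x(\dd u)\\
&+a_xf''(x)+\beta_xf'(x)+c_x\big(f(\infty)-f(x)\big),\qquad f\in\DD.
\end{split}
\end{equation}
Killing is thus a jump to $\infty$.

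\section{Laplace duality: martingale problems}
\subsection{Stopped solutions}
Filtrations satisfy the usual conditions. For integers $m\ge2$ let $K_m(0):=[0,1/m]$ and $K_m(\infty):=[m,\infty]$. Given $B\subset\partial$ and a c\`adl\`ag $E$-valued process $Z$, with $Z_{0-}:=Z_0$, put
\begin{gather*}
T_B:=\inf\{t\ge0:Z_t\in B\text{ or }Z_{t-}\in B\},\qquad\sigma_m:=\inf\Big\{t\ge0:Z_t\in\bigcup_{b\in B}K_m(b)\Big\},\\
\Gamma_b:=\{0<T_B<\infty,\ Z_{T_B-}=b\}\ \text{ for }b\in B,\qquad\Gamma_b:=\emptyset\ \text{ for }b\in\partial\setminus B.
\end{gather*}
So $\Gamma_b$ is the event that $B$ is first reached continuously at $b$. We have $\sigma_m\uparrow T_B$. On $\Gamma_b$, we have $\sigma_m<T_B$ for all $m$, and $Z_{\sigma_m}$ tends to $b$, eventually through $(0,\infty)$. On $\{T_B<\infty\}\setminus(\Gamma_0\cup\Gamma_\infty)$, we have $\sigma_m=T_B$ for large $m$. Write $Z^B:=Z_{\cdot\wedge T_B}$.

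\begin{definition}
A c\`adl\`ag adapted $E$-valued process $Z$ is a \emph{$B$-solution} for $\XX$ if a.s.\ $Z_t=Z_{T_B}\in B$ for all $t\ge T_B$, and if
\[
f(Z_t)-\int_0^{t\wedge T_B}\XX f(Z_s)\,\dd s,\qquad t\ge0,
\]
is a martingale for every $f\in\DD$.
\end{definition}

For symbols that are continuous at zero and vanish at infinity, the solutions strongly absorbed at $\infty$ used in \cite[Section 5]{FV} are our $\{\infty\}$-solutions. Those of \cite[Theorem 5.7]{FV} are our $\partial$-solutions.

By optional stopping, $B$-solutions are stable under \emph{restarting}: if $\rho$ is a bounded stopping time and $A\in\mathcal F_\rho$ has positive probability, then $Z_{\rho+\cdot}$ is a $B$-solution under $\PP(\cdot\mid A)$. Two further stability properties are proved in Appendix~\ref{app:MP}.

\begin{lemma}\label{lem:MP}\leavevmode
\begin{enumerate}[(i)]
\item\label{MP1} Let $B'\subset B\subset\partial$ and let $Z$ be a $B'$-solution. Then $Z^B$ is a $B$-solution, and $Z_{T_B}=b$ a.s.\ on $\Gamma_b$.
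\item\label{MP2} Let $Z^n$ be c\`adl\`ag adapted $E$-valued processes. Suppose that for each $f\in\DD$ there are processes $\varepsilon^n(f)$ with $\EE\sup_{s\le t}|\varepsilon^n_s(f)|\to0$ for all $t$, such that
\[
f(Z^n_t)-\int_0^t\XX f(Z^n_s)\,\dd s-\varepsilon^n_t(f)
\]
is a c\`adl\`ag martingale. Then $(Z^n)$ is tight in the Skorokhod space, and every limit point is an $\emptyset$-solution.
\end{enumerate}
\end{lemma}

\begin{definition}\label{def:adm}
A point $b\in\partial$ is \emph{approachable} for $\XX$ if $\PP(\Gamma_b)>0$ for some $B$ and some $B$-solution for $\XX$. A $B$-solution $Z$ for $\XX$ is \emph{admissible} if
\[
\int_0^\infty\one_{\{Z_t=b\}}\dd t=0\ \text{ a.s.\quad for each $b\in\partial\setminus B$ such that $b^*$ is approachable for $\YY$.}
\]
The same terms are used with $\XX$ and $\YY$ exchanged.
\end{definition}

In the definition of approachability one may take $B=\partial$. Indeed, on $\Gamma_b$ the path stays close to $b$ on $[r,T_B)$ for some rational $r<T_B$, so it suffices to restart at a suitable fixed $r$ and stop at $T_\partial$. Admissibility is preserved by restarting and by stopping. Every $\partial$-solution is admissible.

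\subsection{The duality defect}\label{sec:defect}
Fix $\lambda>0$. To a $B$-solution $Z$ we attach
\[
\mu:=\EE\int_0^{T_B}e^{-\lambda t}\delta_{Z_t}\,\dd t,\qquad\pi_b:=\EE[e^{-\lambda T_B};Z_{T_B}=b],\qquad p_b:=\EE[e^{-\lambda T_B};\Gamma_b].
\]
Then $\lambda\mu(E)=1-\pi_0-\pi_\infty$, $\mu(B)=0$, $p_b\le\pi_b$, and $\pi_b=0$ for $b\notin B$.

\begin{proposition}\label{prop:defect}
Let $B\subset\partial$ and $B^\dagger\subset\hat B\subset\partial$. Let $Z$ be a $B$-solution for $\XX$ and $\hat Z$ an independent $\hat B$-solution for $\YY$, whose attached quantities carry hats. Then
\begin{equation}\label{eq:defect}
\begin{split}
\int_0^\infty e^{-\lambda t}\,\EE\big[H_B(Z_t,\hat Z_0)&-H_{\hat B}(\hat Z_t,Z_0)\big]\dd t=\frac{\pi_0\hat\pi_\infty-\pi_\infty\hat\pi_0}\lambda\\
&+\hat p_\infty\,\mu\{0\}-\hat p_0\,\mu\{\infty\}-p_\infty\,\hat\mu\{0\}+p_0\,\hat\mu\{\infty\}.
\end{split}
\end{equation}
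The expectation on the left is right-continuous in $t$.
\end{proposition}

\begin{proof}
Define $\mu_m$ like $\mu$, with $\sigma_m$ in place of $T_B$, and $\hat\mu_m$ likewise. For $v\in(0,\infty)$, discounting and stopping the martingale attached to $\ee_v$ gives
\begin{equation}\label{eq:dynkin}
\int\big(\lambda\ee_u(v)-\phi(u,v)\big)\mu_m(\dd u)=\EE\big[\ee_{Z_0}(v)-e^{-\lambda\sigma_m}\ee_{Z_{\sigma_m}}(v)\big].
\end{equation}
If $v\in\partial\setminus\hat B$, then $v^*\in B$, so the support of $\mu_m$ misses $v^*$. By Proposition~\ref{prop:bounds}\ref{B1} and bounded convergence, \eqref{eq:dynkin} extends to this $v$.

For the same reason the support of $\mu_m\otimes\hat\mu_m$ is a compact subset of $S$. On it $\phi$ is bounded and $\ee_u(v)=\ee_v(u)$. Fubini's theorem therefore applies to
\[
Q_m:=\iint\big(\lambda\ee_u(v)-\phi(u,v)\big)\mu_m(\dd u)\hat\mu_m(\dd v).
\]
Integrate first in $u$, using \eqref{eq:dynkin}. As $m\to\infty$, $\hat\mu_m\to\hat\mu$ in total variation. On $\Gamma_0$ we have $\ee_{Z_{\sigma_m}}\to\one_{[0,\infty)}$ pointwise, and on $\Gamma_\infty$ we have $\ee_{Z_{\sigma_m}}\to\one_{\{0\}}$. On the rest of $\{T_B<\infty\}$, $\ee_{Z_{\sigma_m}}$ is eventually the constant $\one_{\{Z_{T_B}=0\}}$. Hence
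\[
\EE[e^{-\lambda\sigma_m}\ee_{Z_{\sigma_m}}(v)]\to\pi_0-p_0\one_{\{\infty\}}(v)+p_\infty\one_{\{0\}}(v),\qquad v\in E.
\]
Write the left-hand side of \eqref{eq:defect} as $R-\hat R$. By the definition of $H_{\hat B}$,
\[
\hat R=\int\EE[\ee_{Z_0}(v)]\,\hat\mu(\dd v)+\hat\pi_0/\lambda.
\]
Consequently
\[
\lim_{m\to\infty}Q_m=\hat R-\hat\pi_0/\lambda-\pi_0\,\hat\mu(E)+p_0\,\hat\mu\{\infty\}-p_\infty\,\hat\mu\{0\}.
\]
Integrating first in $v$ gives the same expression with hatted and unhatted quantities exchanged. Equate the two and substitute for $\mu(E)$ and $\hat\mu(E)$ to obtain \eqref{eq:defect}.

Finally, $H_B(\cdot,y)$ is continuous on $E\setminus B$ and $Z$ is constant from $T_B$ on. So $H_B(Z_t,y)$ is right-continuous in $t$, and similarly for $\hat Z$.
\end{proof}

\subsection{Construction of admissible solutions}\label{sec:construction}
Fix $x\in E$. For $n\ge4$ let $U_n:=(\frac1{2n},2n)$, and choose a continuous $\chi\ge0$ with compact support in $(0,\infty)$ that equals $1$ on $U_n$. By \eqref{eq:courrege}, Theorem~\ref{thm:EK} applies to $\chi\XX$. So from each point of $U_n$ there is a process that solves the martingale problem for $\XX$ up to and including its exit time from $U_n$.

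We build a $U_n$-valued process $X^n$ from such pieces. The first starts from $(x\vee\frac1n)\wedge n$. When a piece exits into $[0,\frac1{2n}]$, we continue at once with an independent copy of a fixed piece started from $\frac1n$. When it exits into $[2n,\infty]$, we do the same from $n$. Call these \emph{lower} and \emph{upper} restarts, and let $N^-_t$, $N^+_t$ be their numbers up to time $t$. There is $\epsilon>0$ such that each piece after the first lasts longer than $\epsilon$ with conditional probability at least $\frac12$. Hence $\EE N^\pm_t<\infty$.

Let $\theta_k$ be the restart times and $\xi_k$ the corresponding exit positions, and put
\[
J^n_t(g):=\sum_{k:\,\theta_k\le t}\big(g(X^n_{\theta_k})-g(\xi_k)\big).
\]
Add up the martingales of the pieces. The partial sums are dominated by a multiple of $1+t+N_t^-+N_t^+$, so for $g\in\DD$
\begin{equation}\label{eq:mart}
g(X^n_t)-\int_0^t\XX g(X^n_s)\,\dd s-J^n_t(g)\quad\text{is a martingale.}
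\end{equation}
The function $\phi$ is bounded on $U_n\times E$. By Fubini's theorem \eqref{eq:mart} therefore also holds for the mixtures $g=\int\ee_v\,\gamma(\dd v)$, where $\gamma$ is a finite measure on $(0,\infty)$ and $\XX g:=\int\phi(\cdot,v)\gamma(\dd v)$. Such a $g$ is nonnegative and nonincreasing, whence
\begin{equation}\label{eq:J}
-\frac{N^-_t}n\int v\,\gamma(\dd v)\le J^n_t(g)\le g(n)N^+_t.
\end{equation}

\begin{proposition}\label{prop:exist}
For each $t$, as $n\to\infty$,
\begin{equation}\label{eq:counts}
\EE N^-_t=o(n)\qquad\text{and}\qquad\EE N^+_t=O(n).
\end{equation}
The sequence $(X^n)$ is tight. Each limit point is an admissible $\emptyset$-solution for $\XX$ started from $x$.
\end{proposition}

\begin{proof}
\emph{Step 1: counting restarts.} First take $g=\ee_{1/n}$ in \eqref{eq:mart}. Each upper restart adds at least $e^{-1}-e^{-2}$ to $J^n(g)$, and each lower one at least $-n^{-2}$. Proposition~\ref{prop:bounds}\ref{B2} gives $\XX g\ge-C_0n$. Thus
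\begin{equation}\label{eq:up}
(e^{-1}-e^{-2})\,\EE N^+_t\le1+C_0nt+n^{-2}\,\EE N^-_t.
\end{equation}
Next take
\begin{equation}\label{eq:YW}
g:=\int_3^n\ee_v\,\frac{\dd v}{v^2\log v},\qquad\text{and put}\quad\Lambda_n:=\int_3^n\frac{\dd v}{v\log v}.
\end{equation}
Then $0\le g\le1$, $g(n)\le e^{-3n}$ and $g(\frac1{2n})-g(\frac1n)\ge\Lambda_n/(2en)$. Proposition~\ref{prop:bounds}\ref{B3} gives $\XX g\le C_1$. Thus
\begin{equation}\label{eq:down}
\frac{\Lambda_n}{2en}\,\EE N^-_t\le1+C_1t+e^{-3n}\,\EE N^+_t.
\end{equation}
Both expectations are finite and $\Lambda_n\to\infty$, so \eqref{eq:up} and \eqref{eq:down} imply \eqref{eq:counts}.

By \eqref{eq:J} and \eqref{eq:counts}, $\EE\sup_{s\le t}|J^n_s(f)|\to0$ for $f\in\DD$. Lemma~\ref{lem:MP}\ref{MP2} shows that $(X^n)$ is tight and that any limit point $Z$ is an $\emptyset$-solution. Clearly $Z_0=x$.

\emph{Step 2: test functions from the dual.} Let $b\in\partial$ and suppose that $b^*$ is approachable for $\YY$. Choose a $\partial$-solution $\hat Z$ for $\YY$ with $\PP(\Gamma_{b^*})>0$. For $\delta>0$ let $V:=(\delta,\infty)$ if $b=0$, and $V:=(0,1/\delta)$ if $b=\infty$. For $t_0<\infty$ put
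\[
\tau:=t_0\wedge\inf\{t:\hat Z_t\notin V\},\qquad\tau_m:=\tau\wedge\inf\{t:\hat Z_t\in K_m(b^*)\},
\]
and $A:=\{\tau_m<\tau\text{ for all }m\}$. On $\Gamma_{b^*}$ the path of $\hat Z$ is bounded away from $b$ before $T_\partial$. We can therefore fix $\delta$ and $t_0$ so that $\PP(A)>0$. Note that $\tau\le T_\partial$. On $A$, the points $\hat Z_{\tau_m}\in(0,\infty)$ tend to $b^*$. So on $A$ we have $\tau_m\uparrow T_\partial=\tau$, and $\hat Z_\tau=b^*$ a.s.\ by Lemma~\ref{lem:MP}\ref{MP1}. Off $A$, $\tau_m=\tau$ for large $m$.

Define
\[
w_m:=\EE\int_{\tau_m}^\tau\ee_{\hat Z_s}\,\dd s,\qquad h_m:=\EE\big[\ee_{\hat Z_\tau}-\ee_{\hat Z_{\tau_m}}\big].
\]
The function $w_m$ is a mixture of the $\ee_v$, $v\in V$, and $\|w_m\|_\infty\le\EE[\tau-\tau_m]\to0$. The function $h_m$ is continuous on $E$ and $|h_m|\le1$. By the preceding paragraph, pointwise on $E$,
\begin{equation}\label{eq:h}
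h_m\to-\PP(A)\one_{\{0\}}\ \text{ if }b=0,\qquad h_m\to\PP(A)\one_{\{\infty\}}\ \text{ if }b=\infty.
\end{equation}
For $u\in(0,\infty)$, optional stopping for $\hat Z$ gives $\XX w_m(u)=\EE\int_{\tau_m}^\tau\phi(u,\hat Z_s)\dd s=h_m(u)$. So by \eqref{eq:mart}
\begin{equation}\label{eq:w}
\Big|\EE\int_0^th_m(X^n_s)\,\dd s+\EE J^n_t(w_m)\Big|\le\|w_m\|_\infty.
\end{equation}

\emph{Step 3: admissibility.} If $b=0$, then $w_m(n)\le t_0e^{-\delta n}$. So $\limsup_n\EE J^n_t(w_m)\le0$ by \eqref{eq:J} and \eqref{eq:counts}, and \eqref{eq:w} gives
\[
\EE\int_0^th_m(Z_s)\,\dd s\ge-\|w_m\|_\infty.
\]
If $b=\infty$, the mixing measure of $w_m$ has first moment at most $t_0/\delta$. So $\liminf_n\EE J^n_t(w_m)\ge0$, and
\[
\EE\int_0^th_m(Z_s)\,\dd s\le\|w_m\|_\infty.
\]
In either case let $m\to\infty$ and use \eqref{eq:h} to get $\EE\int_0^t\one_{\{Z_s=b\}}\dd s=0$.
\end{proof}

\section{From dual symbols to Markov processes in Laplace duality}\label{sec:main}
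\subsection{Existence and uniqueness of the dual pair}
\begin{theorem}\label{thm:main}
Let $\psi$ be any dual symbol and let $B\subset\partial$.
\begin{enumerate}[(i)]
\item\label{M1} From each $x\in E$ there is an admissible $\emptyset$-solution for $\XX$, and its law $\PP_x$ is unique. These laws form a Feller process $X$ on $E$ whose strong generator extends $\XX$. In the same way $\YY$ determines a Feller process $Y$, with laws $\PP^y$.
\item\label{M2} The stopped process $X^B$ is strong Markov, is completely monotone and satisfies \eqref{eq:symbol}. In law it is the only admissible $B$-solution from each starting point. In particular, $\partial$-solutions are unique in law.
\item\label{M3} For all $x,y\in E$ and $t\ge0$,
\begin{equation}\label{eq:duality}
\EE_x\big[H_B(X^B_t,y)\big]=\EE^y\big[H_B(x,Y^{B^\dagger}_t)\big].
\end{equation}
\item\label{M4} Suppose we are given a $B$-solution for $\XX$ from each $x\in E$ and a $B^\dagger$-solution for $\YY$ from each $y\in E$, and that these satisfy \eqref{eq:duality}. Then they have the laws of $X^B$ and $Y^{B^\dagger}$.
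\end{enumerate}
\end{theorem}

No Markov property is assumed in \ref{M4}. A Markov process is determined by its dual, so any extension in $(0^+\cdot\infty,\infty^-\cdot0)$-duality with the minimal process $Y^\partial$ has the law of $X$. This is the kind of extension studied in \cite{F19,FR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exist} and Lemma~\ref{lem:MP}\ref{MP1}, admissible solutions exist for both operators, all stopping sets and all starting points.

\emph{Step 1: duality.} Let $Z$ be an admissible $B$-solution for $\XX$ and $\hat Z$ an independent admissible $B^\dagger$-solution for $\YY$. Exactly one of $b\in B$ and $b^*\in B^\dagger$ holds, so $\pi_b\hat\pi_{b^*}=0$. If $\hat p_{b^*}>0$, then $b\notin B$ and $b^*$ is approachable for $\YY$, so $\mu\{b\}=0$. Symmetrically $p_b\,\hat\mu\{b^*\}=0$. The right-hand side of \eqref{eq:defect} thus vanishes for every $\lambda$. By uniqueness of Laplace transforms and right-continuity,
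\begin{equation}\label{eq:general}
\EE[H_B(Z_t,\hat Z_0)]=\EE[H_B(Z_0,\hat Z_t)],\qquad t\ge0.
\end{equation}

\emph{Step 2: uniqueness and the Markov property.} We follow the argument of \cite[Theorem 4.4.2]{EK}. For each $y\in(0,\infty)$ fix an admissible $B^\dagger$-solution $\hat Z$ from $y$, and put $u_t(x,y):=\EE[H_B(x,\hat Z_t)]$. This is Borel in $x$. By \eqref{eq:general}, $u_t(x,\cdot)$ is the Laplace transform of a probability $P^B_t(x,\cdot)$ on $E$. Since $\DD$ is dense in $\CC(E)$, $P^B_t$ is a uniquely determined Borel kernel.

Let $Z$ be any admissible $B$-solution and $\rho$ a bounded stopping time. Applying \eqref{eq:general} to $Z$ restarted at $\rho$ on each event of $\mathcal F_\rho$ gives
\[
\EE[\ee_y(Z_{\rho+t})\mid\mathcal F_\rho]=u_t(Z_\rho,y),\qquad y\in(0,\infty).
\]
So $Z$ is strong Markov with kernels $P^B_t$, and its law is determined by that of $Z_0$. This defines $X$ and $Y$. As $X^B$ and $Y^{B^\dagger}$ are admissible, \eqref{eq:general} is \ref{M3}. Complete monotonicity follows from Theorem~\ref{thm:FV}\ref{FV2}. Relation \eqref{eq:symbol} follows from the martingale problem, because $\phi(\cdot,y)$ is bounded and continuous and $T_B>0$ for interior starting points. This proves \ref{M2}.

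\emph{Step 3: the Feller property.} For $B=\emptyset$ and $y\in(0,\infty)$, \eqref{eq:duality} reads $P^\emptyset_t\ee_y=\EE^y[\ee_{Y^\partial_t}]$, which lies in $\CC(E)$. So $P^\emptyset_t$ preserves $\CC(E)$. For $f\in\DD$ we have $P^\emptyset_tf-f=\int_0^tP^\emptyset_s\XX f\,\dd s$ with $\XX f\in\CC(E)$. This gives strong continuity and identifies the generator on $\DD$, which completes \ref{M1}.

\emph{Step 4: proof of \ref{M4}.} By \ref{M2} and symmetry, it suffices to show that the given $B^\dagger$-solutions are admissible. Take $\lambda=1$ and let $b\in B$ be approachable for $\XX$. We must show that $\hat\mu\{b^*\}=0$ for every starting point $y$.

Let $q(x):=\EE_x[e^{-T_\partial};\Gamma_b]$, computed for $X^\partial$. We claim that $\bar q:=\sup_{(0,\infty)}q=1$. Take a $\partial$-solution $Z$ with $a:=\EE[e^{-T_\partial};\Gamma_b]>0$, and let $\rho_m$ be its entrance time into $K_m(b)$. Then $e^{-\rho_m}\one_{\{\rho_m<T_\partial\}}\to e^{-T_\partial}\one_{\Gamma_b}$. By the strong Markov property,
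\[
a=\EE[e^{-\rho_m}q(Z_{\rho_m});\rho_m<T_\partial]\le\bar q\,\EE[e^{-\rho_m};\rho_m<T_\partial]\to\bar qa,
\]
which proves the claim.

The given $B$-solution from $x$, stopped at $T_\partial$, has the law of $X^\partial$. Hence it has $p_b\ge q(x)$. By assumption the left-hand side of \eqref{eq:defect} vanishes, and as in Step 1 so does the first term on the right. Therefore
\[
p_b\,\hat\mu\{b^*\}\le\mu(E)+p_{b^*}\le2(1-p_b).
\]
The measure $\hat\mu$ does not depend on $x$. Letting $q(x)\to1$ gives $\hat\mu\{b^*\}=0$.
\end{proof}

\subsection{Complete monotonicity and minimal processes}
\begin{corollary}\label{cor:cm}
For a function $\psi:(0,\infty)^2\to\mathbb R$ the following are equivalent.
\begin{enumerate}[(a)]
\item $\psi$ is a dual symbol.
\item Some completely monotone Markov process satisfies \eqref{eq:symbol}.
\item $\psi$ is a pointwise limit of functions $c_n(e^{xy}k_n(x,y)-1)$, where $c_n\ge0$ and $k_n:(0,\infty)^2\to[0,1]$ is completely monotone in each variable separately.
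\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(b). For (b)$\Rightarrow$(c) take $c_n=n$ and $k_n(x,y)=\EE_x[e^{-X_{1/n}y}]$. In (c), Bernstein's theorem represents $k_n(x,\cdot)$ as the Laplace transform of a subprobability on $[0,\infty)$. So $y\mapsto e^{xy}k_n(x,y)-1$ lies in $\LK_x$, and symmetrically in the other variable. Theorem~\ref{thm:FV}\ref{FV1} then gives (a).
\end{proof}

\begin{corollary}\label{cor:minimal}
Let $\psi$ be any dual symbol. Run $X^\partial$ and $Y^\partial$ independently from $x,y\in(0,\infty)$, and let $T$, $\hat T$ be their absorption times. Then
\begin{equation}\label{eq:minimal}
\begin{split}
\EE_x[e^{-X^\partial_ty}]-\EE^y[e^{-xY^\partial_t}]={}&\PP(T+\hat T\le t,\ X^\partial_T=0,\ Y^\partial_{\hat T}=\infty)\\
&-\PP(T+\hat T\le t,\ X^\partial_T=\infty,\ Y^\partial_{\hat T}=0).
\end{split}
\end{equation}
The processes $X^\partial$ and $Y^\partial$ are in $(0^+\cdot\infty,\infty\cdot0^+)$-Laplace duality if and only if a.s.\ neither reaches $\infty$ from any finite starting point.
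\end{corollary}

\begin{proof}
For $B=\hat B=\partial$ only the first term on the right of \eqref{eq:defect} survives. It is the Laplace transform of the right-hand side of \eqref{eq:minimal}, and both sides of \eqref{eq:minimal} are right-continuous. If neither process explodes, \eqref{eq:minimal} gives duality in the interior, and at boundary starting points it is immediate. Conversely, duality at $x=0$ and $y<\infty$ reads $1=\PP^y(Y^\partial_t<\infty)$, and symmetrically at $y=0$.
\end{proof}

\begin{remark}
Under (H2) and (H3), let $y\downarrow0$ in
\[
\EE_x[e^{-X^\partial_ty}]\ge e^{-xy}-\EE_x\int_0^{t\wedge T_\partial}\phi_-(X_s,y)\,\dd s,
\]
as is done in \cite{FV}. This shows that $X^\partial$ does not explode, and the same holds for $Y^\partial$. The well-posedness and duality assertions of \cite[Theorem 5.7]{FV} are thus a special case of the above.
\end{remark}

\subsection{Well-posedness beyond the boundary}
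By Theorems~\ref{thm:main}\ref{M1} and~\ref{thm:FV}\ref{FV3}, $r_0:=-\phi(0,\cdot)$ is a Bernstein function and $r_\infty:=\phi(\infty,\cdot)$ is completely monotone on $(0,\infty)$. Extend both by monotone limits to continuous maps $E\to[0,\infty]$. By Lemma~\ref{lem:LK}\ref{LK1}, for $y\in(0,\infty)$ the number $r_b(y)$ is the rate at which $Y$ jumps from $y$ to $b^*$. Put
\[
I_b:=\EE^{b^*}\int_0^1r_b(Y_t)\,\dd t\in[0,\infty],\qquad b\in\partial.
\]

\begin{theorem}\label{thm:wp}
Let $\psi$ be any dual symbol and $B\subset\partial$. The following are equivalent.
\begin{enumerate}[(a)]
\item From every starting point, the $B$-solution for $\XX$ is unique in law.
\item For each $b\in\partial\setminus B$, either $b^*$ is not approachable for $\YY$, or $I_b=\infty$.
\end{enumerate}
\end{theorem}

For instance, if $\psi(0+,\cdot)\equiv0$ then $I_0=0$. In that case the martingale problem for $\XX$ with absorption at $\infty$ is well-posed if and only if $Y^\partial$ cannot explode continuously.

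\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $b\in\partial\setminus B$. Say that a $B$-solution $Z$ \emph{lingers} at $b$ if $Z_0=b$ and, with positive probability, $\int_0^\epsilon\one_{\{Z_t=b\}}\dd t>0$ for all $\epsilon>0$. Suppose a solution $Z$ spends positive time at $b$ with positive probability. By the Lebesgue density theorem and Fubini's theorem, there is a fixed $s$ such that $Z$, restarted at $s$ on $\{Z_s=b\}$, lingers at $b$.

By Theorem~\ref{thm:main}\ref{M2}, (a) fails exactly when some $B$-solution with a deterministic starting point is not admissible. It is therefore enough to prove that
\begin{equation}\label{eq:linger}
\text{some $B$-solution lingers at $b$}\iff I_b<\infty.
\end{equation}

\emph{Necessity.} Let $Z$ linger at $b$. Put $(V,\varsigma):=([0,1),1)$ if $b=0$ and $(V,\varsigma):=((1,\infty],-1)$ if $b=\infty$. Let $\rho:=1\wedge\inf\{t:Z_t\notin V\}$. Then $\rho\le T_B$ and $\ell:=\EE\int_0^\rho\one_{\{Z_t=b\}}\dd t>0$.

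Let $Y^n$ be the processes of Subsection~\ref{sec:construction} for $\YY$ and the starting point $b^*$, with restart terms $\hat J^n$ and $\hat N^\pm$. By Proposition~\ref{prop:exist} and Theorem~\ref{thm:main}\ref{M1}, they converge in law to $Y$ under $\PP^{b^*}$. The probability $\gamma_n:=\EE\int_0^1\delta_{Y^n_t}\dd t$ has compact support in $(0,\infty)$. Put $g_n:=\int\phi(\cdot,v)\gamma_n(\dd v)$ on $E$. Integrating the martingale problem for $Z$ against $\gamma_n$ gives
\[
\Big|\EE\int_0^\rho g_n(Z_t)\,\dd t\Big|\le1.
\]
We have $\varsigma g_n(b)=-\int r_b\,\dd\gamma_n$. For $u\in V\setminus\{b\}$, \eqref{eq:mart} for $Y^n$ gives
\[
g_n(u)=\EE[\ee_u(Y^n_1)-\ee_u(Y^n_0)]-\EE\hat J^n_1(\ee_u).
\]
By \eqref{eq:J}, $-\varsigma\hat J^n_1(\ee_u)$ is at most $\hat N^-_1/n$ if $b=0$, and at most $e^{-n}\hat N^+_1$ if $b=\infty$. So by \eqref{eq:counts}, $\varsigma g_n\le2$ on $V\setminus\{b\}$ for large $n$. It follows that $-1\le2-\ell\int r_b\,\dd\gamma_n$. By lower semicontinuity, $I_b\le\liminf_n\int r_b\,\dd\gamma_n\le3/\ell$.

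\emph{Sufficiency.} Assume $I_b<\infty$. On $(0,\infty)$ write
\[
r_0(y)=d\,y+\int_{(0,\infty]}(1-\ee_u(y))\nu_0(\dd u),\qquad r_\infty(y)=\int_{[0,\infty)}\ee_u(y)\nu_\infty(\dd u).
\]
Let $\nu^n:=\nu_0|_{(1/n,\infty]}+d\,n\,\delta_{1/n}$ if $b=0$, and $\nu^n:=\nu_\infty|_{[0,n]}$ if $b=\infty$. These are finite measures on $E\setminus\{b\}$. The continuous functions $\int|\ee_u-\ee_b|\,\nu^n(\dd u)$ are bounded by $r_b$ on $E$ and converge to $r_b$ on $(0,\infty)$.

Write $T:=T_{\{b\}}$. Use \eqref{eq:duality} with the stopping set $\{b\}=\{b\}^\dagger$ and $y=b^*$, and subtract the constant $\ee_b$ from both sides. This gives
\[
\PP_u(T>t)=\EE^{b^*}\big[|\ee_u-\ee_b|(Y_t);\,t<T\big],\qquad u\in E.
\]
Hence
\begin{equation}\label{eq:exc}
\int\EE_u[1-e^{-T}]\,\nu^n(\dd u)\le\int_0^1\!\!\int\PP_u(T>t)\,\nu^n(\dd u)\,\dd t\le I_b.
\end{equation}

Let $Z^n$ start at $b$, jump from there to $\dd u$ at rate $\nu^n(\dd u)$, evolve as $X^{\{b\}}$ until it is back at $b$, and then repeat. It satisfies the hypothesis of Lemma~\ref{lem:MP}\ref{MP2} with
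\[
\varepsilon^n_t(f)=\Big(\int(f(u)-f(b))\,\nu^n(\dd u)-\XX f(b)\Big)\int_0^t\one_{\{Z^n_s=b\}}\dd s.
\]
Renewal at the first return to $b$, followed by \eqref{eq:exc}, yields
\[
\EE\int_0^\infty e^{-t}\one_{\{Z^n_t=b\}}\dd t=\Big(1+\int\EE_u[1-e^{-T}]\,\nu^n(\dd u)\Big)^{-1}\ge\frac1{1+I_b}.
\]
The integral on the left is a bounded upper semicontinuous function of the path, so the bound holds for any limit point as well. That limit is an $\emptyset$-solution which spends positive time at $b$ with positive probability. Restart it so that it lingers, and stop it at $T_B$, which is then strictly positive. This proves \eqref{eq:linger}.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Dual symbols outside $\LDS$}
The members of $\LDS$ \cite[Definition 4.19]{FV} have the form
\[
x\Psi(y)+x^2\Sigma(y)+\mathbf\Sigma(x,y)-\mathbf\Phi(x,y)+\hat\Sigma(x)y^2+\hat\Psi(x)y+\kappa(xy).
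\]
Here $\Psi,\hat\Psi,\Sigma,\hat\Sigma$ are L\'evy--Khintchine functions without negative jumps, $\Sigma,\hat\Sigma\ge0$ and $\kappa\in\LK_1$. The terms $\mathbf\Sigma$ and $\mathbf\Phi$ are mixtures over $(v,u)$ of $(e^{-xv}-1+xv)(e^{-uy}-1+uy)$ and of $(1-\ee_v(x))(1-\ee_u(y))$, respectively. By Theorem~\ref{thm:FV}\ref{FV1} the L\'evy measure $\nu_x$ of $\psi(x,\cdot)$ can be read off term by term. For $\psi\in\LDS$, $u>0$ and $\vartheta\in(0,1)$, this shows that
\begin{equation}\label{eq:LDS}
x\mapsto\nu_x((u,\infty))\text{ is nondecreasing}\quad\text{and}\quad x\mapsto\nu_x([-x,-\vartheta x])\text{ is constant.}
\end{equation}
It is asked in \cite[Question 4.20]{FV} whether every Laplace dual symbol that is continuous at zero and vanishes at infinity lies in $\LDS$. The answer is no, even without negative jumps.

\begin{example}
Let
\[
\psi(x,y):=-\frac{xy}{x+y}=\int_0^\infty(e^{-uy}-1)\,x^2e^{-xu}\,\dd u,
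\]
extended by $0$ to the boundary of $E^2$. By symmetry it is a dual symbol; it is continuous at zero and vanishes at infinity. Since $\nu_x((u,\infty))=xe^{-xu}$, the first part of \eqref{eq:LDS} fails, and $\psi\notin\LDS$.

From $x$ the process jumps up at rate $x$, by an exponential amount of mean $1/x$. For $x<10$ this gives $\PP_x(X_t>10)\sim txe^{-x(10-x)}$ as $t\downarrow0$, which is larger at $x=1$ than at $x=2$. So $X$ is completely monotone but not stochastically monotone.
\end{example}

\begin{example}
Let $a,\beta\ge0$ and let $\Pi\ne0$ be a measure on $(0,1]$ with $\int u^2\Pi(\dd u)<\infty$. Put
\[
\kappa(z):=az^2-\beta z+\int(e^{uz}-1-uz)\Pi(\dd u),\qquad\psi(x,y):=\frac{\kappa(xy)}x.
\]
This is the symbol of a self-similar Markov process of index one without positive jumps; compare D\"oring and Barczy \cite{DB}. We have $\psi(x,y)=y\tilde\kappa(xy)$, where
\[
\tilde\kappa(z):=\frac{\kappa(z)}z=az-\beta+\int_0^1(e^{uz}-1)\Pi((u,1])\,\dd u
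\]
belongs to $\LK_1$. So $\psi$ is a dual symbol, and Theorem~\ref{thm:main} applies. The dual has drift $-ay^2$, jumps to $\infty$ at rate $\beta y$, and jumps from $y$ to $(1-u)y$ at rate $y\Pi((u,1])\dd u$. Here $\nu_x([-x,-\vartheta x])=\Pi([\vartheta,1])/x$, so the second part of \eqref{eq:LDS} fails.
\end{example}

\subsection{Boundary effects}
\begin{example}
Formula \eqref{eq:minimal} can be checked on the classical case $\psi(x,y)=x^2y-cx$ with $c\in(0,1)$. Here $X^\partial$ follows $\dot x=-x^2$ and is sent to $\infty$ at rate $cx$, so
\[
\EE_x[e^{-X^\partial_ty}]=(1+xt)^{-c}e^{-xy/(1+xt)}.
\]
This is the Laplace transform in $x$ of the diffusion $Y$ with generator $yf''+cf'$, reflected instantaneously at $0$. By the strong Markov property at its hitting time $\hat T$ of $0$,
\[
\EE^y[e^{-xY^\partial_t}]-\EE^y[e^{-xY_t}]=\EE^y\big[1-(1+x(t-\hat T))^{-c};\hat T\le t\big]=\PP(T+\hat T\le t).
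\]
So the two minimal processes are not dual, although their generators are.
\end{example}

\begin{example}
Let $\alpha\in(0,1)$ and let $L$ be a subordinator with Laplace exponent $\Phi$. The dual symbol $\psi(x,y)=-x^\alpha y-\Phi(y)$ corresponds to the equation $\dd X_t=X_t^\alpha\dd t+\dd L_t$. Its dual $Y^\partial$ is a branching process with mechanism $-x^\alpha$, sent to $\infty$ at rate $\Phi$. Since $X^\partial$ is nondecreasing, \eqref{eq:duality} with $B=\partial$ gives $\EE^\infty[e^{-xY_t}]=\PP_x(X_t^\partial=0)=0$ for $x\in(0,\infty)$. Hence $I_0=\Phi(\infty)$. The branching process explodes continuously, so $\infty$ is approachable for $\YY$ when $\Phi$ is bounded. By Theorem~\ref{thm:wp}, $\{\infty\}$-solutions for $\XX$ are unique if and only if $\Phi$ is unbounded.
\end{example}

The criteria of Corollary~\ref{cor:minimal} and Theorem~\ref{thm:wp} are exact, but they are phrased in terms of processes. We do not have an integral test for approachability in terms of a general $\psi$. For the symbols $x\Psi(y)+y\hat\Psi(x)$, explicit conditions for accessibility of the boundaries are given in \cite{FR}.

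\appendix
\section{Proof of Lemma~\ref{lem:LK}: L\'evy--Khintchine estimates}\label{app:LK}
Dominated convergence gives smoothness, $\kappa(0+)=-c$ and
\[
e^{-xy}\kappa''(y)=2ae^{-xy}+\int u^2e^{-(x+u)y}\nu(\dd u),
\]
which is nonnegative and nonincreasing in $y$. For $y\ge1$, the expression $e^{-xy}(e^{-uy}-1+uy\one_{[-1,1]}(u))$ is bounded in modulus by a constant times $1\wedge u^2$. To see this, use Taylor's formula when $|u|\le1\wedge\frac x2$ and $u\ge-x$ otherwise. The expression tends to $\one_{\{u=-x\}}$ as $y\to\infty$. This proves \ref{LK1}.

As $\kappa$ is convex with $\kappa(0+)$ finite, $y\kappa'(y)\to0$ when $y\downarrow0$. So $y\kappa'(y)-\kappa(y)=c+\int_0^yv\kappa''(v)\dd v$, and
\[
e^{-xy}\frac{\dd}{\dd y}\frac{\kappa(y)}y=\frac{ce^{-xy}}{y^2}+\int_0^1s\,e^{-x(1-s)y}\,e^{-xsy}\kappa''(sy)\,\dd s.
\]
This proves \ref{LK2}.

For \ref{LK3} put $k(z):=\kappa(z/x)$. Then $k(z)/z$ is nondecreasing and $e^{-z}k''(z)$ is nonincreasing. Hence $k\le M$ on $(0,3]$ and $k(2)\ge2k(1)\ge-2M$. By convexity,
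\[
-M\le k(1)\le k'(1)\le k'(2)\le k(3)-k(2)\le3M.
\]
Also $k''(2)\le e\int_1^2k''\le4eM$. Since $k'''\le k''$, the function $k'-k$ is concave and lies below its tangent at $2$. So for $z\ge2$
\[
(k'-k)(z)\le5M+(4e+1)M(z-2)\le12Mz.
\]
Integrating $(e^{-z}k)'\le12Mze^{-z}$ gives the displayed inequality of \ref{LK3}. Starting the integration at $z=2$ gives $e^{-z}k(z)\le37e^{-2}M\le6M$ for $z\ge2$. For $z\le2$ we already know that $k\le M$.\qed

\section{Proof of Lemma~\ref{lem:MP}: stopping and weak limits}\label{app:MP}
The map $g:=\ee_1$ is a homeomorphism of $E$ onto $[0,1]$, and $g^2=\ee_2$. For stopping times $\rho\le\rho'\le t$ write
\[
(g(Z_{\rho'})-g(Z_\rho))^2=\big(g^2(Z_{\rho'})-g^2(Z_\rho)\big)-2g(Z_\rho)\big(g(Z_{\rho'})-g(Z_\rho)\big).
\]
Optional stopping gives
\begin{equation}\label{eq:incr}
\EE\big[(g(Z_{\rho'})-g(Z_\rho))^2\big]\le\big(\|\XX g^2\|_\infty+2\|\XX g\|_\infty\big)\EE[\rho'-\rho]+\eta.
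\end{equation}
Here $\eta=0$ for a $B'$-solution, and $\eta=2\EE\sup_{s\le t}|\varepsilon^n_s(g^2)|+4\EE\sup_{s\le t}|\varepsilon^n_s(g)|$ for $Z=Z^n$.

For \ref{MP1} take $\rho=\sigma_m\wedge t$ and $\rho'=T_B\wedge t$. On $\{T_B<\infty\}$ the limit of $Z_{\sigma_m}$ exists and lies in $B$, and it equals $b$ on $\Gamma_b$. By \eqref{eq:incr} this limit is a.s.\ $Z_{T_B}$. The martingale property of the stopped process follows by optional stopping.

For \ref{MP2}, \eqref{eq:incr} shows that $g(Z^n_{\rho_n+\delta_n})-g(Z^n_{\rho_n})\to0$ in probability whenever the stopping times $\rho_n$ are uniformly bounded and $\delta_n\downarrow0$. By Aldous's criterion \cite{Al}, this implies tightness for $[0,1]$-valued processes. Let $Z$ be a limit point. Take $s_1<\dots<s_k\le s<t$ outside its countable set of fixed discontinuities, $f\in\DD$ and $f_1,\dots,f_k\in\CC(E)$. The functional
\[
\omega\mapsto\Big(f(\omega_t)-f(\omega_s)-\int_s^t\XX f(\omega_u)\,\dd u\Big)\prod_{i=1}^kf_i(\omega_{s_i})
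\]
is bounded, and it is a.s.\ continuous at $Z$ because $\XX f\in\CC(E)$. Its expectation at $Z^n$ tends to $0$, so its expectation at $Z$ is $0$. Right-continuity removes the restriction on the times. Hence $Z$ is an $\emptyset$-solution in the usual augmentation of its own filtration.\qed

\end{document}
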